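\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Bergman kernels by second differences]{Bergman kernels of elementary Reinhardt domains by second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Chakrabarti, Konkel, Mainkar and Miller for the Bergman kernel of an elementary Reinhardt domain of signature~1. Each Laurent coefficient of the kernel is a product of positive parts of affine functions of the exponent. Multiplying the series by the denominator takes a second difference of each factor, and this gives the numerator. No proper maps, roots of unity or residue classes are needed.
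\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elementary Reinhardt domains}
Write $\D$ for the unit disc. Fix $n\geq 2$ and positive integers $k_1,\dots,k_n$, and put $k=(k_1,-k_2,\dots,-k_n)$. This note concerns the domain
\[
\mathscr{H}(k)=\left\{z\in\D^n \;\middle|\; \abs{z_1}^{k_1}<\abs{z_2}^{k_2}\cdots\abs{z_n}^{k_n}\right\},
\]
on which $z_2,\dots,z_n$ do not vanish and the Laurent monomial $z^k$ has modulus less than $1$. In the terminology of \cite{CKMM}, it is an \emph{elementary Reinhardt domain of signature $1$}, the signature being the number of positive entries of $k$. The simplest example is the Hartogs triangle $\mathscr{H}(1,-1)$. The main theorem of \cite{CKMM} expresses the Bergman kernel of $\mathscr{H}(k)$ as an explicit rational function. Our purpose is to derive that expression directly from the Laurent series of the kernel.

Throughout, the index $a$ runs over $1,\dots,n$ and the index $b$ over $2,\dots,n$.

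\subsection{Explicit formula}
The numerator of the kernel is built from the following function of two integers $\lambda\geq1$ and $\mu$:
\begin{equation}\label{eq-D}
\mathsf{D}_\lambda(\mu)=
\begin{cases}
\mu+1 & \text{if } 0\leq\mu\leq\lambda-1,\\
2\lambda-1-\mu & \text{if } \lambda\leq\mu\leq2\lambda-2,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{CKMM}}]\label{thm-main}
Suppose that $k_1,\dots,k_n$ are relatively prime, and set
\[
K=\mathrm{lcm}(k_1,\dots,k_n),\qquad \ell_a=K/k_a,\qquad L=\ell_1\cdots\ell_n.
\]
For $z,w\in\mathscr{H}(k)$ and $t_a=z_a\ol{w_a}$, the Bergman kernel of $\mathscr{H}(k)$ satisfies
\begin{equation}\label{eq-main}
\mathbb{B}_{\mathscr{H}(k)}(z,w)=\frac{1}{\pi^nL}\cdot
\frac{\displaystyle\sum_{\beta\in\mathfrak{G}}C(\beta)\,t^\beta}
{\displaystyle\Bigl(\prod_{b=2}^n t_b^{k_b}-t_1^{k_1}\Bigr)^2\prod_{b=2}^n(1-t_b)^2}.
\end{equation}
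Here
\begin{equation}\label{eq-C}
C(\beta)=\mathsf{D}_K\bigl(2K-\ell_1(\beta_1+1)-1\bigr)
\prod_{b=2}^n\mathsf{D}_{\ell_b}\bigl(\ell_b(\beta_b+1)+\ell_1(\beta_1+1)-2K-1\bigr),
\end{equation}
and $\mathfrak{G}$ is the set of $\beta\in\Z^n$ with $0\leq\beta_1\leq2k_1-2$ and $0\leq\beta_b\leq2k_b$ for all $b$.
\end{thm}

The proof in \cite{CKMM}, which extends work of Edholm \cite{Edh} in $\cx^2$, first sums the Laurent series of the kernel of the model domain $\mathscr{H}(1,-1,\dots,-1)$. It then transfers the result to $\mathscr{H}(k)$ through a branched covering, using Bell's transformation formula \cite{Bell}. The resulting sum over roots of unity is put over a common denominator, an invariance argument identifies the monomials that survive, and their coefficients are found by counting solutions of a Diophantine system.

Later treatments streamline this scheme. Almughrabi \cite{Alm} handles all two-dimensional monomial polyhedra. Chakrabarti, Cinzori, Gaidhane, Gregory and Wright \cite{CCGGW} handle monomial polyhedra in every dimension, a class which contains $\mathscr{H}(k)$. Both papers still use a covering, Bell's formula and an invariance argument for the deck group. The earlier argument closest to ours in its starting point is that of Edholm and McNeal \cite{EM}, who work with the Laurent series when $n=2$. They split it into $k_1$ subseries and sum each one separately, which gives the kernel as a sum of $k_1$ rational functions. The numerator for $n=2$ is analyzed further by Edholm and Mathew \cite{EMat}.

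We neither split the series nor sum it. Put $x_+=\max(x,0)$. One integration shows that the coefficient of $t^\alpha$ in the kernel is a constant multiple of $(x_1)_+\cdots(x_n)_+$, where the $x_a$ are affine functions of $\alpha$. Up to a monomial, the denominator of \eqref{eq-main} is a product of $n$ squared binomials. Multiplying the series by one of these takes a second difference in one $x_a$ and leaves the others alone. Since the second difference of $x_+$ is the function $\mathsf{D}$, the theorem follows.

The ingredients are familiar. The norm computation is of the kind made in \cite{EM} for $n=2$ and in \cite{CKMM} for the model domains. Reading multiplication by a denominator as a difference operator on coefficients is standard for rational generating functions \cite[Chapter 4]{Sta}. Lemma~\ref{lem-tent} is the classical expression of the linear B-spline by truncated powers \cite{Sch}. It is equivalent to the identity $\sum_\mu\mathsf{D}_\lambda(\mu)u^\mu=(1-u^\lambda)^2/(1-u)^2$, which is applied to the terms of Bell's formula in \cite{Alm,CCGGW}. Our contribution is to apply it to the Laurent coefficients of the kernel itself, which makes the covering and all the steps arising from it unnecessary.

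\subsection{Other domains}
The proof of Theorem~\ref{thm-main} is complete at the end of Section~\ref{sec-explicit}. The remaining two subsections recover the two-dimensional formulas and show that the same argument gives the kernel formula of \cite{CCGGW}. We do not consider signatures greater than $1$, where the kernel need not be rational \cite[Theorem 1.2]{CKMM}.

\section{Preliminaries}

\subsection{Bergman theory}
The only fact about Bergman kernels that we need, apart from their continuity, is the textbook monomial expansion (see, e.g., \cite{JP}). Let $\Omega\subset\cx^n$ be a Reinhardt domain. For $\alpha\in\Z^n$, put $e_\alpha(z)=z^\alpha$ and $\norm{e_\alpha}^2=\int_\Omega\abs{e_\alpha}^2\,dV$, where $dV$ is Lebesgue measure. Then
\begin{equation}\label{eq-series}
\mathbb{B}_\Omega(z,w)=\sum_{\alpha\in\Z^n}\frac{t^\alpha}{\norm{e_\alpha}^2},
\qquad t_a=z_a\ol{w_a},
\end{equation}
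where terms with $\norm{e_\alpha}=\infty$ are read as zero, and the series converges absolutely for all $z,w\in\Omega$. This is the expansion of the kernel in an orthogonal basis of the Bergman space, namely the square-integrable monomials.

\subsection{The function $\mathsf{D}$ as a second difference}

\begin{lem}\label{lem-tent}
For integers $\lambda\geq1$ and $x$,
\begin{equation}\label{eq-tent}
x_+-2(x-\lambda)_++(x-2\lambda)_+=\mathsf{D}_\lambda(x-1)=\mathsf{D}_\lambda(2\lambda-x-1),
\end{equation}
and this number is zero unless $0<x<2\lambda$.
\end{lem}

\begin{proof}
The left side equals $x$ on $[0,\lambda]$, equals $2\lambda-x$ on $[\lambda,2\lambda]$, and vanishes elsewhere. So it agrees with \eqref{eq-D} at $\mu=x-1$, and it is unchanged when $x$ is replaced by $2\lambda-x$.
\end{proof}

\section{Norms of monomials}

For $\alpha\in\Z^n$ define the integers
\begin{equation}\label{eq-x}
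x_1(\alpha)=\ell_1(\alpha_1+1),\qquad
x_b(\alpha)=\ell_b(\alpha_b+1)+\ell_1(\alpha_1+1).
\end{equation}

\begin{prop}\label{prop-norm}
On $\mathscr{H}(k)$ we have, for every $\alpha\in\Z^n$,
\[
\frac{1}{\norm{e_\alpha}^2}=\frac{1}{\pi^nL}\prod_{a=1}^n\bigl(x_a(\alpha)\bigr)_+ .
\]
\end{prop}

\begin{proof}
In polar coordinates, the integral of $\abs{\zeta}^{2c-2}$ over the disc $\{\abs{\zeta}<\rho\}\subset\cx$ is $\pi\rho^{2c}/c$ for $c>0$, and is infinite for $c\leq0$. Write $x_a=x_a(\alpha)$. For fixed $z_2,\dots,z_n\in\D\setminus\{0\}$, the variable $z_1$ ranges over the disc of radius
\[
\rho=\prod_{b=2}^n\abs{z_b}^{k_b/k_1}=\prod_{b=2}^n\abs{z_b}^{\ell_1/\ell_b}.
\]
We integrate first in $z_1$, with $c=\alpha_1+1=x_1/\ell_1$. The result is infinite if $x_1\leq0$. Otherwise Tonelli's theorem gives
\[
\norm{e_\alpha}^2=\frac{\pi\ell_1}{x_1}\prod_{b=2}^n\int_{\D}\abs{z_b}^{2\alpha_b+2x_1/\ell_b}\,dV(z_b).
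\]
In the $b$-th integral $c=\alpha_b+1+x_1/\ell_b=x_b/\ell_b$, so its value is $\pi\ell_b/x_b$ if $x_b>0$, and infinite if not.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\subsection{Explicit kernel}\label{sec-explicit}
For $z,w\in\mathscr{H}(k)$ we have $0<\abs{t_b}<1$ and $\abs{t^k}=\abs{z^k}\abs{w^k}<1$, so the denominator of \eqref{eq-main} does not vanish. Both sides of \eqref{eq-main} are therefore continuous, and we may assume $t_1\neq0$. By \eqref{eq-series} and Proposition~\ref{prop-norm},
\begin{equation}\label{eq-ramp}
\pi^nL\,\mathbb{B}_{\mathscr{H}(k)}(z,w)=\sum_{\alpha\in\Z^n}t^\alpha\prod_{a=1}^n\bigl(x_a(\alpha)\bigr)_+ .
\end{equation}

Let $v_1=k$ and $\lambda_1=K$. For $b\geq 2$, let $v_b$ be the $b$-th standard basis vector and $\lambda_b=\ell_b$. Since $\ell_1k_1=\ell_bk_b=K$, we see from \eqref{eq-x} that
\begin{equation}\label{eq-shift}
\text{adding $v_a$ to $\alpha$ increases $x_a$ by $\lambda_a$ and fixes $x_j$ for all $j\neq a$.}
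\end{equation}
Now take any absolutely convergent series of the form
\[
\sum_{\alpha\in\Z^n}t^\alpha f_1(x_1(\alpha))\cdots f_n(x_n(\alpha)).
\]
By \eqref{eq-shift} and a shift of the summation index, multiplying it by $t^{v_a}$ replaces $f_a(x)$ by $f_a(x-\lambda_a)$ and changes no other $f_j$. Hence multiplying it by $(1-t^{v_a})^2$ gives an absolutely convergent series of the same form, with $f_a(x)$ replaced by
\[
f_a(x)-2f_a(x-\lambda_a)+f_a(x-2\lambda_a).
\]
Apply this to \eqref{eq-ramp} once for each $a$. Lemma~\ref{lem-tent} gives
\begin{multline}\label{eq-differenced}
\pi^nL\,(1-t^k)^2\prod_{b=2}^n(1-t_b)^2\cdot\mathbb{B}_{\mathscr{H}(k)}(z,w)\\
=\sum_{\alpha\in\Z^n}t^\alpha\,\mathsf{D}_K\bigl(2K-x_1(\alpha)-1\bigr)\prod_{b=2}^n\mathsf{D}_{\ell_b}\bigl(x_b(\alpha)-1\bigr).
\end{multline}

Multiply both sides by $\prod_b t_b^{2k_b}$. On the left, $(1-t^k)^2$ becomes $\bigl(\prod_b t_b^{k_b}-t_1^{k_1}\bigr)^2$. On the right, $t^\alpha$ becomes $t^\beta$ with $\beta=\alpha+(0,2k_2,\dots,2k_n)$, and
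\[
x_1(\alpha)=\ell_1(\beta_1+1),\qquad
x_b(\alpha)=\ell_b(\beta_b+1)+\ell_1(\beta_1+1)-2K.
\]
Thus the coefficient of $t^\beta$ is the number $C(\beta)$ of \eqref{eq-C}.

Finally, if $C(\beta)\neq0$, then $0<x_1(\alpha)<2K$ and $0<x_b(\alpha)<2\ell_b$ by Lemma~\ref{lem-tent}. Consequently
\[
0<\beta_1+1=\frac{x_1(\alpha)}{\ell_1}<2k_1,\qquad
0<\beta_b+1=\frac{x_b(\alpha)+\bigl(2K-x_1(\alpha)\bigr)}{\ell_b}<2+2k_b,
\]
which says that $\beta\in\mathfrak{G}$. This proves \eqref{eq-main}. \qed

\medskip
The proof did not use that the $k_a$ are relatively prime, and it works with any positive common multiple $K$ of $k_1,\dots,k_n$.

\subsection{Recovering the two-dimensional formulas}
The left side of \eqref{eq-tent} is positively homogeneous of degree one in $(x,\lambda)$, so the first factor of \eqref{eq-C} equals $\ell_1\mathsf{D}_{k_1}(\beta_1)$. If $n=2$ and $k_1,k_2$ are coprime, then $\ell_1=k_2$, $\ell_2=k_1$ and $K=L=k_1k_2$. Hence
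\[
\mathbb{B}_{\mathscr{H}(k_1,-k_2)}(z,w)=
\frac{\displaystyle\sum_{\beta\in\mathfrak{G}}\mathsf{D}_{k_1}(\beta_1)\,
\mathsf{D}_{k_1}(k_1\beta_2+k_2\beta_1+k_1+k_2-2k_1k_2-1)\,t^\beta}
{\pi^2k_1\,(t_2^{k_2}-t_1^{k_1})^2(1-t_2)^2},
\]
which is the formula of \cite[Proposition 2]{Alm}. When $k_1=1$, only $\beta=(0,k_2)$ contributes and the numerator is $t_2^{k_2}$, as in \cite[Theorem 1.4]{Edh}.

\subsection{Monomial polyhedra}
Let $M$ be an $n\times n$ integer matrix with rows $m_1,\dots,m_n$ and determinant $d>0$. Suppose that the set $\mathscr{U}$ of points where every $z^{m_a}$ is defined and has modulus less than $1$ is a bounded domain. Regard $\alpha$ and $\mathbf{1}=(1,\dots,1)$ as row vectors, and put $y(\alpha)=(\alpha+\mathbf{1})\adj M$, where $\adj M=d\,M^{-1}$. The substitutions $\abs{z_a}^2=e^{-u_a}$ and $u=(\adj M)s$ give
\[
\norm{e_\alpha}^2=\pi^n\int_{Mu\in(0,\infty)^n}e^{-(\alpha+\mathbf{1})u}\,du
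=\pi^nd^{\,n-1}\int_{(0,\infty)^n}e^{-y(\alpha)s}\,ds.
\]
Therefore $\norm{e_\alpha}^{-2}=\pi^{-n}d^{\,1-n}\prod_a(y_a(\alpha))_+$. Since $M\adj M=d\,I$, adding $m_a$ to $\alpha$ increases $y_a$ by $d$ and fixes the other $y_j$. This is \eqref{eq-shift} with $v_a=m_a$ and $\lambda_a=d$. So the argument leading to \eqref{eq-differenced} gives, whenever $t_1\cdots t_n\neq0$,
\[
\mathbb{B}_{\mathscr{U}}(z,w)=\frac{1}{\pi^nd^{\,n-1}}\cdot
\frac{\displaystyle\sum_{\alpha\in\Z^n}t^\alpha\prod_{a=1}^n\mathsf{D}_d\bigl(y_a(\alpha)-1\bigr)}
{\displaystyle\prod_{a=1}^n(1-t^{m_a})^2}.
\]
The sum is finite, because $\alpha\mapsto y(\alpha)$ is injective and a nonzero term requires $y(\alpha)\in\{1,\dots,2d-1\}^n$. Multiplying numerator and denominator by the monomial that clears the negative powers from the denominator gives the kernel formula of \cite{CCGGW}. That paper also shows that the fraction is in lowest terms when each row of $M$ has relatively prime entries, which we do not reprove.

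\end{document}
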